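\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\real}{{\mathbb R}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\dd}{\textup{d}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[Singular sets of isometric immersions of spheres]{Isometric immersions of spheres into smaller spheres and the size of their singular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A round $k$-sphere of radius greater than $1$, with $k\geq 2$, has local isometric immersions with flat normal bundle into the unit sphere $S^n$ exactly when $n\geq 2k-1$, and it has no global ones. We ask how much of the sphere must be left out.

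For $n\geq 2k$ one point is enough, so that every proper open subset can be immersed. For $n=2k-1$ we prove that one point is never enough and that, if $k\geq 3$, no finite set is. This strengthens a non-immersion theorem of Moore, and needs no hypothesis on the behaviour of the immersion at the punctures. On the other hand, in every dimension it suffices to remove a single geodesic arc. The non-existence proof continues the associated family analytically in the spectral parameter, uniformly up to the singular points.
\end{abstract}

\keywords{Isometric immersions; Space forms; Reflective submanifolds; Isolated singularities; Integrable systems}
\subjclass[2020]{Primary 53C42, 53B25; Secondary 37K25, 35B50}

\maketitle

\section{Introduction}
Brander \cite{brander} classified the reflective submanifolds of compact symmetric spaces which can be enlarged locally without changing their normal connection, and showed that in dimension greater than one no enlargement is complete. The purpose of this paper is to locate the point, between the local and the complete problem, at which existence fails. For spheres the answer turns out to depend on whether or not the codimension is minimal, a distinction which neither of those two problems detects.

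\subsection{Background}
For a Riemannian manifold $M$, write $M_R$ for $M$ with its metric multiplied by $R$. Let $N$ be a simply connected, immersed, reflective submanifold of a symmetric space $P$. The objects sought in \cite{brander} are isometric immersions of open subsets of $N_R$ into $P$ whose tangent spaces are congruent to those of $N$, and whose normal bundle is isomorphic to that of $N$ as a bundle with connection. We call them \emph{solutions}. All immersions are of class $C^\infty$.

\begin{theorem}[\cite{brander}, see also \cite{brandernote}] \label{knownthm}
Let $P$ be compact, simply connected and irreducible, let $k=\dim N\geq 2$, and let $R>1$. Local solutions exist in exactly two cases:
\begin{enumerate}
\item[(i)] immersions of $S^k_R$ into $S^n$ with flat normal bundle, where $n\geq 2k-1$;
\item[(ii)] Lagrangian immersions of $S^k_R$ into $\cc P^k$.
\end{enumerate}
In neither case is there a solution defined on all of $S^k_R$.
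\end{theorem}

The bound $n\geq 2k-1$ goes back to Cartan \cite{cartan}, and holds without any hypothesis on the normal bundle. When $n=2k-1$ the normal bundle is always flat, and the absence of global immersions is a theorem of Moore \cite{moore}. His proof, like the one in \cite{brandernote}, attaches a flat metric to the immersion and uses the fact that a sphere has none. This obstruction disappears as soon as one point is removed.

Many local solutions are known, from B\"acklund transformations \cite{tenenblatterng} and from loop groups \cite{feruspedit}, and there are rotational examples whose singularities lie along the axes of rotation. For $k=2$ and $n=3$, solutions on simply connected domains correspond to Chebyshev nets, and Ghys \cite{ghys} found such a net on the sphere with two arcs removed.

\subsection{Problem Statement}
Theorem \ref{knownthm} leaves the following question.

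\begin{problem} \label{problem}
How small can a closed set $E\subset S^k_R$ be, if there is a solution defined on $S^k_R\setminus E$?
\end{problem}

For the sets considered below, $E$ may be regarded as the singular set of a map which is otherwise a global solution.

\subsection{Approach}
A solution in $S^{2k-1}$ on a simply connected domain belongs to a family, in which the curvature $z$ of the target is the spectral parameter \cite{feruspedit}. Normalize the domain to have curvature $1$. For $z>1$ the members of the family take values in round spheres, so they are Lipschitz and extend across a puncture. For $z<1$ the target becomes pseudo-Riemannian, as in \cite{branderpseudo}, and there is no such bound. It is in this range, however, that an obstruction appears: the member at $z=0$ gives a local diffeomorphism to $\real^k$.

We carry the continuity from the first range to the second. All members of the family are eigenfunctions of one elliptic operator $L$. Its ellipticity may degenerate arbitrarily fast at a puncture, but its coefficient matrix has trace one, and this is enough to estimate the Taylor coefficients in $z$ uniformly.

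Section \ref{familysection} sets up the family, and Section \ref{singularsection} contains the continuation argument. The existence results, in Section \ref{examplesection}, are given by explicit formulae.

\subsection{Results}
Our main result answers Problem \ref{problem} completely in case (i) with $n\geq 2k$, and bounds the answer on both sides when $n=2k-1$.

\begin{theorem} \label{mainthm}
Let $k\geq 2$ and $R>1$.
\begin{enumerate}
\item[(i)] If $n\geq 2k$, an open subset of $S^k_R$ has an isometric immersion with flat normal bundle into $S^n$ if and only if it is not the whole sphere.
\item[(ii)] There is no isometric immersion of $S^k_R\setminus E$ into $S^{2k-1}$ if $E$ is a point, or if $k\geq 3$ and $E$ is any finite set.
\item[(iii)] There is an isometric immersion of $S^k_R\setminus E$ into $S^{2k-1}$ if $E$ is any closed geodesic arc longer than half a great circle.
\end{enumerate}
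The immersions in (i) and (iii) can be taken to be real analytic solutions.
\end{theorem}

The restriction to $k\geq 3$ in (ii) is necessary, as a surface of revolution shows. The same rotational construction gives large solutions in the Lagrangian case.

\begin{proposition} \label{rotationprop}
Let $R>1$. The complement of two antipodal points in $S^2_R$ has an isometric immersion into $S^3$. For every $k\geq 2$, the complement of a great $(k-2)$-sphere in $S^k_R$ has a Lagrangian isometric immersion into $\cc P^k$.
\end{proposition}

A compact semianalytic set of dimension zero is finite. Hence, among such sets, the optimal size of the singular set in case (i) is known for all $k$ and $n$.

\begin{corollary} \label{maincor}
Let $k\geq 2$ and $R>1$, and consider the closed semianalytic sets $E$ for which $S^k_R\setminus E$ carries a solution in $S^n$.
\begin{enumerate}
\item[(i)] If $n\geq 2k$, the least cardinality of $E$ is one.
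\item[(ii)] If $n=2k-1$ and $k=2$, the least cardinality of $E$ is two.
\item[(iii)] If $n=2k-1$ and $k\geq 3$, the least dimension of $E$ is one.
\end{enumerate}
\end{corollary}

In particular, the once punctured sphere can be isometrically immersed in $S^n$ if and only if $n\geq 2k$, whether or not the normal bundle is required to be flat.

\subsection{Concluding Remarks}
We do not obtain a description of all admissible sets when $n=2k-1$. The proof of Theorem \ref{mainthm}(ii) does not cover infinite, totally disconnected sets, and we do not know the least length of an admissible arc. Nor do we know whether the once punctured sphere carries a Lagrangian solution.

The questions raised in \cite{brander} about complete solutions of non-compact type are not addressed here. For these, see \cite{dov}, and the preprint \cite{moorehilbert}, which announces non-existence for hyperbolic space in the minimal codimension.

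%***********************************************************************
\section{Principal Coordinates and the Associated Family} \label{familysection}
The material of this section is essentially known \cite{moore, tenenblatterng, feruspedit}. We derive it in the form needed later. Let $g$ be the metric of the unit sphere $S^k$, and let $\Omega\subset S^k$ be open, connected and simply connected.

\subsection{Principal Systems}
\begin{definition}
A \emph{principal system} on $\Omega$ is a local diffeomorphism $u=(u_1,\dots,u_k):\Omega\to\real^k$ such that
\begin{equation} \label{principal}
g=\sum_{i=1}^k v_i^2\,\dd u_i^2, \qquad v_i>0, \qquad \sum_{i=1}^k v_i^2=1.
\end{equation}
\end{definition}

\begin{theorem}[\cite{cartan, moore}; see also {\cite[Chapter 5]{dajczertojeiro}}] \label{cartanmoore}
If $R>1$ and $\Omega_R$ has an isometric immersion into $S^{2k-1}$, then $\Omega$ has a principal system.
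\end{theorem}

Completeness plays no part in this statement: the principal frame is unique up to order and signs, so on a simply connected domain it and the functions $u_i$ are globally defined. The cited theorem gives (\ref{principal}) for the metric $Rg$, and one then divides $u$ by $\sqrt R$.

Fix a principal system, and let $\partial_i$ be its coordinate vector fields.

\begin{lemma} \label{etalemma}
There are smooth maps $\eta_1,\dots,\eta_k:\Omega\to\real^{k-1}$ such that, for $i\neq j$,
\begin{equation} \label{eta}
\langle\eta_i,\eta_j\rangle=-1,\qquad
\partial_j\eta_i=\frac{\partial_jv_i}{v_i}(\eta_j-\eta_i),\qquad
\sum_{l=1}^k v_l^2\eta_l=0.
\end{equation}
\end{lemma}
\begin{proof}
Put $h_{ij}=\partial_iv_j/v_i$ for $i\neq j$, and $h_{ii}=0$. Since $g$ has constant curvature, the Lam\'e equations give
\begin{equation} \label{lame}
\partial_lh_{ij}=h_{il}h_{lj}\qquad (i,j,l \textup{ distinct}).
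\end{equation}
From $\sum v_l^2=1$ we get $\partial_iv_i=-\sum_l h_{il}v_l$. For $i\neq j$, therefore,
\begin{align*}
\partial_j\partial_iv_i&=h_{ij}h_{ji}v_i-v_j\Big(\partial_jh_{ij}+\sum_l h_{il}h_{jl}\Big),\\
\partial_i\partial_jv_i&=h_{ij}h_{ji}v_i+v_j\,\partial_ih_{ji},
\end{align*}
and so
\begin{equation} \label{duallame}
\partial_ih_{ji}+\partial_jh_{ij}+\sum_l h_{il}h_{jl}=0.
\end{equation}
Consider the skew matrix of $1$-forms $\omega_{ij}=h_{ji}\,\dd u_j-h_{ij}\,\dd u_i$. Equations (\ref{lame}) and (\ref{duallame}) are the components of $\dd\omega_{ij}=\sum_l\omega_{il}\wedge\omega_{lj}$. Hence there is an orthonormal frame $\xi_1,\dots,\xi_k:\Omega\to\real^k$ with $\dd\xi_i=\sum_j\omega_{ij}\xi_j$. We also have $\dd v_i=\sum_j\omega_{ij}v_j$, so the unit vector $e=\sum_i v_i\xi_i$ is constant. The maps
\[
\eta_i=\frac{\xi_i}{v_i}-e
\]
take values in $e^\perp\cong\real^{k-1}$. The first and last relations in (\ref{eta}) follow from $\langle\xi_i,e\rangle=v_i$ and the definition of $e$, and the second from $\partial_j\xi_i=h_{ji}\xi_j$.
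\end{proof}

\subsection{The Associated Family}
Let $\nabla^2$ denote the Hessian of $g$, and define
\[
Lw=\sum_{i=1}^k\nabla^2w(\partial_i,\partial_i).
\]
This is an elliptic operator on $\Omega$, with smooth coefficients and no term of order zero. In the orthonormal frame $\partial_i/v_i$ its coefficient matrix is $\textup{diag}(v_1^2,\dots,v_k^2)$, which has trace one.

\begin{proposition} \label{familyprop}
Suppose that $\Omega$ has a principal system $u$.
\begin{enumerate}
\item[(i)] For every $R>1$ there is an isometric immersion $\Omega_R\to S^{2k-1}$ with flat normal bundle. It is real analytic if $u$ is.
\item[(ii)] There is a smooth map $\cc\times\Omega\to\cc^k$, $(z,x)\mapsto W_z(x)$, holomorphic in $z$ and real for real $z$, such that:
\begin{enumerate}
\item[(a)] $LW_z=-zW_z$ for all $z$;
\item[(b)] if $z>1$, every component of $W_z$ has gradient of length at most $1$;
\item[(c)] $W_0:\Omega\to\real^k$ is a local diffeomorphism.
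\end{enumerate}
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Set $\beta=\sum_i v_i^2\eta_i\,\dd u_i^2$, and give $\Omega\times\real^{k-1}$ the trivial connection. Let $z>1$. We claim that $\sqrt{z-1}\,\beta$ satisfies the equations of Gauss, Codazzi and Ricci for an immersion of $(\Omega,g)$ into a space of constant curvature $z$. As $\beta$ is diagonal, the Ricci equation holds, and the Gauss equation reduces to
\[
1=z+(z-1)\langle\eta_i,\eta_j\rangle\qquad(i\neq j).
\]
This is the first relation in (\ref{eta}), and the Codazzi equation is the second. The fundamental theorem of submanifolds now gives an isometric immersion $f_z$ of $(\Omega,g)$ into the sphere of radius $1/\sqrt z$ in $\real^{2k}$, with these data. It is analytic if the data are. The required map is $\sqrt R\,f_R$.

(ii) Consider the following linear system for a function $w$, a vector field $Y$ and a $\cc^{k-1}$-valued function $b$, all inner products being extended complex bilinearly:
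\begin{equation} \label{system}
\begin{split}
\dd w(X)&=g(Y,X),\\
g(\nabla_XY,X')&=\langle\beta(X,X'),b\rangle-z\,w\,g(X,X'),\\
\dd b(X)&=(1-z)\,\beta(X,Y).
\end{split}
\end{equation}
Its solutions are the parallel sections of a connection $D^z$, on a bundle of rank $2k$, which depends affinely on $z\in\cc$.

Suppose that $z>1$ and $a\in\real^{2k}$. Let $w=\langle f_z,a\rangle$, let $Y$ be the tangential part of $a$, and let $b$ be $\sqrt{z-1}$ times the component of $a$ in the normal bundle of $f_z$ in the sphere. By the Gauss and Weingarten formulae this is a solution of (\ref{system}), and every real initial value arises in this way. Thus $D^z$ is flat for $z>1$. Its curvature is a polynomial in $z$, so $D^z$ is flat for every $z$.

Fix $x_0\in\Omega$, and identify $T_{x_0}\Omega$ isometrically with $\real^k$. For $c\in\real^k$, let $(w,Y,b)$ be the solution with value $(0,c,0)$ at $x_0$, and define $W_z$ by $w=\langle W_z,c\rangle$. It is smooth in $(z,x)$, entire in $z$, and real for real $z$. By (\ref{system}), (\ref{eta}) and (\ref{principal}),
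\[
Lw=\Big\langle\sum_i v_i^2\eta_i,b\Big\rangle-zw\sum_i v_i^2=-zw,
\]
which is (a). For real $z$, the system (\ref{system}) shows that $(z-1)(zw^2+|Y|^2)+|b|^2$ is constant. If $|c|=1$, this says that
\[
(z-1)\big(zw^2+|\nabla w|^2\big)+|b|^2=z-1.
\]
For $z>1$ it follows that $|\nabla w|\leq 1$, which is (b). For $z=0$ it gives $|\nabla w|^2=1+|b|^2$. So no non-trivial linear combination of the components of $W_0$ has a critical point, which is (c).
\end{proof}

%***********************************************************************
\section{Isolated Singularities in the Minimal Codimension} \label{singularsection}
We keep the principal system on $\Omega$, and suppose that $p$ is an isolated point of $S^k\setminus\Omega$. Let $d$ be the distance from $p$. Choose $0<\rho<\pi/2$ so small that the closed ball $B=\{d\leq\rho\}$ satisfies $B\setminus\{p\}\subset\Omega$, and that
\[
\kappa:=\frac{1}{\cos\rho}-1\leq\frac1{18}.
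\]
Let $\CC$ be the space of smooth real functions on $B\setminus\{p\}$ which extend continuously to $B$. We write $\|\cdot\|$ for the supremum norm on $B\setminus\{p\}$, and $\|\cdot\|_K$ for that on a subset $K$.

\subsection{A Uniform Estimate}
For operators in non-divergence form, the maximum principle can fail across a single point, even in the uniformly elliptic case \cite{gilbargserrin}. The next lemma shows that one additional point evaluation makes up for this. We use the maximum principle, and the solvability of the Dirichlet problem, only on compact annuli in $\Omega$, where they are standard \cite[Chapters 3 and 6]{gilbargtrudinger}.

\begin{lemma} \label{estimatelemma}
There is a compact set $K\subset B\setminus\{p\}$ with the following property. If $w,\varphi\in\CC$ satisfy $Lw=-zw+\varphi$, with $z\in[-3,3]$, then
\begin{equation} \label{estimate}
\|w\|\leq 10\,\|w\|_K+\tfrac13\,\|\varphi\|.
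\end{equation}
\end{lemma}
\begin{proof}
For $0<r<\rho$, let $h_r$ be the solution of $Lh_r=0$ on the annulus $A_r=\{r\leq d\leq\rho\}$ which equals $1$ on $\{d=r\}$ and $0$ on $\partial B$. Then $0\leq h_r\leq 1$. For $s<r$, the maximum principle gives
\begin{equation} \label{hcompare}
h_s\leq\Big(\max_{d=r}h_s\Big)\,h_r\leq h_r\qquad\textup{on } A_r.
\end{equation}
So, as $s\to0$, the functions $h_s$ decrease to a function $h:B\setminus\{p\}\to[0,1]$. On a compact set, the maxima of a decreasing family of continuous functions tend to the maximum of the limit. Letting $s\to0$ and then $r\to0$ in (\ref{hcompare}), we find that $h\leq(\sup h)\,h$. Hence either $h\equiv0$ or $\sup h=1$. In the first case put $K=\partial B$. In the second, choose $x_1$ with $h(x_1)\geq1/2$, and put $K=\partial B\cup\{x_1\}$.

Since $\nabla^2\cos d=-(\cos d)\,g$, and the coefficient matrix of $L$ has trace one, the function $\psi=\cos d/\cos\rho-1$ satisfies
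\[
0\leq\psi\leq\kappa,\qquad L\psi\leq-1\qquad\textup{on } B\setminus\{p\}.
\]
Thus both of the functions $\pm(w-w(p)h_r)-\|Lw\|\,\psi$ are subsolutions on $A_r$, and on this annulus
\[
|w-w(p)h_r|\leq\|w\|_{\partial B}+\max_{d=r}|w-w(p)|+\kappa\|Lw\|.
\]
Let $r\to0$. As $w$ is continuous at $p$, we obtain
\begin{equation} \label{representation}
\|w-w(p)h\|\leq\|w\|_K+\kappa\|Lw\|.
\end{equation}
If $h\not\equiv0$, evaluation at $x_1$ gives $|w(p)|\leq4\|w\|_K+2\kappa\|Lw\|$. In both cases, therefore, (\ref{representation}) yields
\[
\|w\|\leq5\|w\|_K+3\kappa\|Lw\|\leq5\|w\|_K+\tfrac12\|w\|+\tfrac16\|\varphi\|.
\]
Since $\|w\|$ is finite, (\ref{estimate}) follows.
\end{proof}

\subsection{Continuation in the Spectral Parameter}
\begin{proposition} \label{extensionprop}
The map $W_0$ extends continuously to $p$.
\end{proposition}
\begin{proof}
Let $w_z$ be a component of $W_z$. For $z>1$ its gradient is bounded. As $k\geq2$, it is then Lipschitz on the punctured ball, and so $w_z\in\CC$.

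Expand about $z=2$:
\[
w_z=\sum_{j\geq0}c_j\,(z-2)^j.
\]
By Cauchy's formula the $c_j$ are smooth on $\Omega$, and the series converges locally uniformly on $\cc\times\Omega$, together with its derivatives. The $c_j$ are real, and, with $c_{-1}=0$,
\begin{equation} \label{recursion}
Lc_j=-2c_j-c_{j-1}.
\end{equation}
Lemma \ref{estimatelemma} applies only to functions already known to be continuous at $p$. So we first show, by induction on $j\geq0$, that $c_j\in\CC$.

Assume that $c_i\in\CC$ for $i<j$. For $2<z\leq3$, the function
\[
r_z=\frac{w_z-\sum_{i=0}^{j-1}c_i(z-2)^i}{(z-2)^j}=\sum_{i\geq j}c_i\,(z-2)^{i-j}
\]
belongs to $\CC$, and (\ref{recursion}) gives $Lr_z=-zr_z-c_{j-1}$. As $z\to2$, we have $r_z\to c_j$ uniformly on compact subsets of $\Omega$. In particular $\|r_z\|_K$ is bounded, and, by (\ref{estimate}), so is $\|r_z\|$. Next,
\[
L(r_z-r_{z'})=-z(r_z-r_{z'})+(z'-z)r_{z'},
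\]
and a second application of (\ref{estimate}) gives
\[
\|r_z-r_{z'}\|\leq10\,\|r_z-r_{z'}\|_K+\tfrac13\,|z-z'|\,\|r_{z'}\|.
\]
The right hand side tends to zero as $z,z'\to2$. Thus $r_z\to c_j$ uniformly on $B\setminus\{p\}$, and $c_j\in\CC$.

We may now apply (\ref{estimate}) to (\ref{recursion}), to get $\|c_j\|\leq10\|c_j\|_K+\frac13\|c_{j-1}\|$. Multiply by $2^j$ and sum over $j\leq m$. After the term $\frac23\sum_{j<m}2^j\|c_j\|$ is moved to the left, this gives
\[
\sum_{j=0}^m2^j\|c_j\|\leq30\sum_{j=0}^\infty2^j\|c_j\|_K .
\]
The last sum is finite by the Cauchy estimates, because $w_z$ is entire in $z$ and $K\subset\Omega$ is compact. Hence $w_0=\sum_j(-2)^jc_j$ converges uniformly on $B\setminus\{p\}$, and $w_0\in\CC$.
\end{proof}

\subsection{The Non-Existence Theorem}
Let $E$ be a point, or let $k\geq3$ and $E$ be finite. In either case $\Omega=S^k\setminus E$ is connected and simply connected. Suppose that $\Omega_R$ has an isometric immersion into $S^{2k-1}$. By Theorem \ref{cartanmoore} and Propositions \ref{familyprop} and \ref{extensionprop}, there is a continuous map $W_0:S^k\to\real^k$ which is a local diffeomorphism on $\Omega$.

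The image of $W_0$ is compact and has an interior point. Every ray from that point meets the boundary of the image, so, as $k\geq2$, the boundary is infinite. But $W_0(\Omega)$ is open, so the boundary lies in the finite set $W_0(E)$. This contradiction proves Theorem \ref{mainthm}(ii).

%***********************************************************************
\section{Solutions with Small Singular Sets} \label{examplesection}
The first two examples are defined on contractible domains. Their flat normal bundles are therefore trivial as bundles with connection, and so they, and their restrictions to open subsets, are solutions in the sense of the introduction.

\subsection{The Complement of a Point in $S^{2k}$}
We use a conformal image of a product of plane curves. Such submanifolds are standard examples in conformal geometry (see \cite{tojeiro}), and we only need to choose the curve.

Put $\varrho(t)^2=t^2/(2R)+1/k$. Then $\varrho'^2<1/(2R)<1$, and so
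\[
\gamma(t)=\varrho(t)\exp\Big(i\int_0^t\frac{\sqrt{1-\varrho'(s)^2}}{\varrho(s)}\,\dd s\Big)
\]
is a real analytic curve $\real\to\cc$ of unit speed. The product map
\[
\Gamma:\real^k\to\cc^k=\real^{2k},\qquad\Gamma(y)=(\gamma(y_1),\dots,\gamma(y_k)),
\]
is an isometric immersion with flat normal bundle, and $|\Gamma(y)|^2=1+|y|^2/(2R)$. Let $f:\real^k\to S^{2k}$ be its composition with the inverse of stereographic projection. Flatness of the normal bundle is a conformal invariant, so $f$ has this property too. In the coordinates $x=y/(2\sqrt R)$, the metric induced by $f$ is
\[
\frac{4\,|\dd y|^2}{(1+|\Gamma(y)|^2)^2}=R\,\frac{4\,|\dd x|^2}{(1+|x|^2)^2}.
\]
This is the metric of $S^k_R$ with one point removed. Since $S^{2k}$ is totally geodesic in $S^n$ for $n\geq2k$, every proper open subset of $S^k_R$ carries a solution in $S^n$. The whole sphere does not, by Theorem \ref{knownthm}. This proves Theorem \ref{mainthm}(i).

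\subsection{The Complement of an Arc in $S^{2k-1}$}
By Proposition \ref{familyprop}(i), it is enough to find a real analytic principal system on the complement of the arc. We take one family of coordinate hypersurfaces to consist of round spheres, an ansatz familiar from the theory of Guichard nets \cite{hjtz}, and use stereographic coordinates on these spheres.

Fix $0<J<1/2$. Let $r(t)$ be the solution of
\[
\dot r=1-J\sin^2r,\qquad r(0)=0,
\]
and put $\theta(t)=t-r(t)$, so that $\dot\theta=J\sin^2r$. The function $r$ increases from $0$ to $\pi$ on $[0,T]$, where
\[
T=\int_0^\pi\frac{\dd r}{1-J\sin^2r}=\frac{\pi}{\sqrt{1-J}}.
\]
For $0<t<T$, define
\[
m=(1-J\sin^2r)^{-1/2},\qquad q=\sqrt J\,m\sin r.
\]
These functions satisfy
\begin{equation} \label{mq}
\frac{\dot m}{m}=\dot\theta\cot r,\qquad m^2=1+q^2,\qquad 0<q^2\leq\frac{J}{1-J}<1.
\end{equation}
Let $Q_\theta$ be the rotation of $\real^{k+1}$ through the angle $\theta$ in the plane of the first two coordinates. For $x=(x_2,\dots,x_k)\in\real^{k-1}$, set
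\[
\nu=\frac{(|x|^2-m^2,\;2mx)}{|x|^2+m^2}\in S^{k-1},\qquad
\Phi(t,x)=Q_{\theta}\,(\cos r,\;\nu\sin r)\in S^k.
\]
Finally, let $E_J$ be the geodesic arc $\{(\cos t,\sin t,0,\dots,0):0\leq t\leq T\}$.

\begin{lemma}
The map $\Phi$ is a real analytic diffeomorphism from $(0,T)\times\real^{k-1}$ onto $S^k\setminus E_J$, and
\begin{equation} \label{arcmetric}
\Phi^*g=\Big(\frac{1+|x|^2-q^2}{1+|x|^2+q^2}\Big)^2\dd t^2+\frac{4q^2}{J\,(1+|x|^2+q^2)^2}\,|\dd x|^2.
\end{equation}
\end{lemma}
\begin{proof}
Let $\epsilon=(1,0,\dots,0)\in\real^k$ and $\nu_1=\langle\nu,\epsilon\rangle$. Differentiating at fixed $x$, we have $\partial_t\nu=-(\dot m/m)(\epsilon-\nu_1\nu)$. With the first relation in (\ref{mq}), this gives
\begin{align*}
Q_\theta^{-1}\partial_t\Phi
&=\dot r\,(-\sin r,\;\nu\cos r)+\dot\theta\,(-\nu_1\sin r,\;\epsilon\cos r)+(0,\;\partial_t\nu\,\sin r)\\
&=(\dot r+\nu_1\dot\theta)\,(-\sin r,\;\nu\cos r).
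\end{align*}
Thus $\partial_t\Phi$ is orthogonal to the $x$-derivatives of $\Phi$, and its length is
\[
\dot r+\nu_1\dot\theta=1-(1-\nu_1)J\sin^2r=1-\frac{2q^2}{1+|x|^2+q^2}.
\]
For fixed $t$, the induced metric is $4m^2\sin^2r\,|\dd x|^2/(m^2+|x|^2)^2$. This proves (\ref{arcmetric}). By (\ref{mq}) the metric is non-degenerate, so $\Phi$ is a local diffeomorphism.

Let $\Sigma_t$ be the geodesic sphere of radius $r(t)$ about $c(t)=Q_{\theta(t)}(1,0,\dots,0)$. As $J<1/2$, we have $\dot r>|\dot\theta|$. Hence, for each $y\in S^k$, the function
\[
t\mapsto r(t)-\textup{dist}(y,c(t))
\]
is strictly increasing on $[0,T]$. It is negative at $0$ unless $y=c(0)$, and positive at $T$ unless $y=-c(T)$. These two points are the ends of $E_J$, and every other point lies on exactly one $\Sigma_t$ with $0<t<T$. The map $\Phi(t,\cdot)$ is a bijection onto $\Sigma_t$ with the point $\nu=\epsilon$ removed. Since $\theta+r=t$, that point is $(\cos t,\sin t,0,\dots,0)$. Therefore $\Phi$ is a bijection onto $S^k\setminus E_J$.
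\end{proof}

Now introduce the coordinates
\[
t=u_1,\qquad x_i=\frac{\sinh(\sqrt J\,u_i)}{\sqrt{k-1}}\quad(2\leq i\leq k).
\]
Then (\ref{arcmetric}) becomes $\sum v_i^2\,\dd u_i^2$, with the positive coefficients
\[
v_1=\frac{1+|x|^2-q^2}{1+|x|^2+q^2},\qquad
v_i=\frac{2q\cosh(\sqrt J\,u_i)}{\sqrt{k-1}\,(1+|x|^2+q^2)}\quad(2\leq i\leq k).
\]
Since $\sum_{i\geq2}\cosh^2(\sqrt J\,u_i)=(k-1)(1+|x|^2)$, we find
\[
\sum_{i=1}^kv_i^2=\frac{(1+|x|^2-q^2)^2+4q^2(1+|x|^2)}{(1+|x|^2+q^2)^2}=1.
\]
So $u$ is a real analytic principal system on the contractible domain $S^k\setminus E_J$. The length $T$ of $E_J$ tends to $\pi$ as $J\to0$, and hence every geodesic arc longer than $\pi$ contains a congruent copy of some $E_J$. This completes the proof of Theorem \ref{mainthm}.

\begin{remark}
One has $q=\sqrt{J/(1-J)}\,\sin(\sqrt{1-J}\,t)$. For $k=2$, writing $v_1=\cos\Theta$, we get $\tan(\Theta/2)=q/\cosh(\sqrt J\,u_2)$. Thus $2\Theta$ is the classical breather of the sine-Gordon equation, taken over half a period, and the solutions above are analogues of it in higher dimensions.
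\end{remark}

\subsection{Rotational Solutions}
Choose an integer $j>\sqrt R$, and define $\alpha:(0,\pi\sqrt R)\to(0,\pi/2)$ by
\[
j\sin\alpha(t)=\sqrt R\,\sin(t/\sqrt R).
\]
Then $\alpha'^2=\cos^2(t/\sqrt R)/(j^2-R\sin^2(t/\sqrt R))<1$. Put $\sigma=\sqrt{1-\alpha'^2}$. If $\chi'=\sigma/\cos\alpha$, the map
\[
(t,\vartheta)\mapsto\big(e^{i\chi(t)}\cos\alpha(t),\;e^{ij\vartheta}\sin\alpha(t)\big)\in S^3
\]
is $2\pi$-periodic in $\vartheta$ and induces the metric $\dd t^2+R\sin^2(t/\sqrt R)\,\dd\vartheta^2$. It is therefore an isometric immersion of $S^2_R$ with its two poles removed.

For the Lagrangian case we use the standard warped product of Legendrian immersions; see, for example, \cite{castroliurbano}. Suppose that $U\subset S^{k-1}$ is open, and that $F:U\to S^{2k-1}\subset\cc^k$ is horizontal for the Hopf fibration and induces the metric $j^2g_{S^{k-1}}$. Let $\chi_1'=\sigma\tan\alpha$ and $\chi_2'=-\sigma\cot\alpha$, and set
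\[
\widetilde F(t,y)=\big(e^{i\chi_1(t)}\cos\alpha(t),\;e^{i\chi_2(t)}\sin\alpha(t)\,F(y)\big)\in S^{2k+1}.
\]
This map is horizontal, because $\chi_1'\cos^2\alpha+\chi_2'\sin^2\alpha=0$. It induces
\[
(\alpha'^2+\sigma^2)\,\dd t^2+j^2\sin^2\alpha\;g_{S^{k-1}}=\dd t^2+R\sin^2(t/\sqrt R)\,g_{S^{k-1}},
\]
which is the metric of $S^k_R$ in polar coordinates, on $(0,\pi\sqrt R)\times U$.

For $k=2$, take $U=S^1$ and $F(\vartheta)=(\cos j\vartheta,\sin j\vartheta)$. For $k>2$, take for $F$ the map already constructed in dimension $k-1$, with $j^2$ in place of $R$. By induction, $\widetilde F$ is defined on the complement of a great $(k-2)$-sphere. Its Hopf projection is a Lagrangian isometric immersion into $\cc P^k$, with holomorphic sectional curvature $4$. This proves Proposition \ref{rotationprop}. Combining it with Theorems \ref{knownthm} and \ref{mainthm}, we obtain Corollary \ref{maincor}.

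\end{document}
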